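\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hfk}{\mathfrak{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Zcal}{\mathfrak{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ww}[1]{\mathfrak{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ant}{{\ast\text{-}\mathrm{inv}}}
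\newcommand{\Li}{\mathrm{Li}}
\newcommand{\coact}{\widetilde{\Delta}_\infty}

\title[A Short Proof of Mishiba's Conjecture]{A Short Proof of Mishiba's Conjecture via Carlitz Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mishiba conjectured, and Tsui proved, that deconcatenation of indices defines a coaction on the algebra of $\infty$-adic multiple zeta values, and that the antipode modulo $\zeta_A(q-1)$ sends each value to its $\ast$-inverse. We give a short proof of these results. It rests on the fact that each power sum $S_d(s)$ is a polynomial, independent of $d$, in $1/L_d$ and a partial sum of $\zeta_A(q-1)$. The $q$-shuffle product and the description of the linear relations among multiple zeta values are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical Background}
An \emph{index} is a finite, possibly empty, sequence $\ww{s}=(s_1,\ldots,s_r)$ in $\NN=\{1,2,\ldots\}$. It has depth $\dep(\ww{s})=r$ and weight $\wt(\ww{s})=s_1+\cdots+s_r$. Write $\Ical$ for the set of indices. For $0\leq i\leq r$, cutting $\ww{s}$ after its $i$-th entry produces
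\[
\ww{s}[:i]=(s_1,\ldots,s_i)\qquad\text{and}\qquad\ww{s}[i+1:]=(s_{i+1},\ldots,s_r).
\]
The real multiple zeta values $\zeta(\ww{s})$ have motivic lifts. By work of Goncharov \cite{Gon05} and Brown \cite{Bro12}, the algebra of these lifts is a comodule over its quotient by the lift of $\zeta(2)$. Whether this structure descends to the real numbers $\zeta(\ww{s})$ is unknown. Over function fields, a structure of this kind exists on the values themselves.

\subsection{\texorpdfstring{$\infty$}{Infinity}-adic Multiple Zeta Values}
Let $A=\FF_q[\theta]$, where $q$ is a power of a prime $p$, and let $K$ be its fraction field. Let $\CC_\infty$ be a completed algebraic closure of $\FF_q(\!(1/\theta)\!)$, and let $\ov{K}$ be the algebraic closure of $K$ in it. For $d\geq0$ and $s\in\NN$, write
\[
\lambda_d=\theta-\theta^{q^d},\qquad L_d=\lambda_1\cdots\lambda_d,\qquad
S_d(s)=\sum_{\substack{a\in A\text{ monic}\\ \deg a=d}}a^{-s}.
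\]
Set $\sS_d^\zeta(s)=S_d(s)$ and $\sS_d^\Li(s)=L_d^{-s}$. For $\bullet\in\{\zeta,\Li\}$, consider the convergent series
\[
\sL^\bullet(\ww{s})=\sum_{d_1>\cdots>d_r\geq0}\ \prod_{i=1}^r\sS^\bullet_{d_i}(s_i),\qquad
\sL^{\bullet,\ant}(\ww{s})=(-1)^r\sum_{0\leq d_1\leq\cdots\leq d_r}\ \prod_{i=1}^r\sS^\bullet_{d_i}(s_i),
\]
both equal to $1$ when $\ww{s}=\varnothing$. Then $\sL^\zeta(\ww{s})=\zeta_A(\ww{s})$ is Thakur's \emph{$\infty$-adic multiple zeta value} \cite{Tha04}, and $\sL^\Li(\ww{s})=\Li_{\ww{s}}(\mathbf{1})$ is a value of Chang's \emph{Carlitz multiple polylogarithm} \cite{Cha14}. The other two series are Mishiba's \emph{$\ast$-inverse values} $\zeta_A^\ant(\ww{s})$ and $\Li^\ant_{\ww{s}}(\mathbf{1})$ \cite{Mis26}.

Throughout, $R$ is a subring of $\ov{K}$ such that
\begin{equation}\label{eq:R}
L_1\in R\qquad\text{and}\qquad L_1/\lambda_i\in R\quad\text{for all }i\geq1.
\end{equation}
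Since $\lambda_i=L_1+L_1^q+\cdots+L_1^{q^{i-1}}$, every $\FF_p(L_1)$-subalgebra of $\ov{K}$ satisfies \eqref{eq:R}. Let $\Zcal=\Zcal_{\infty,R}$ be the $R$-subalgebra of $\CC_\infty$ generated by all $\zeta_A(\ww{s})$, and let
\[
\pi:\Zcal\longrightarrow\ov{\Zcal}=\Zcal/\zeta_A(q-1)\Zcal
\]
be the projection. Tensor products are taken over $R$.

Mishiba \cite[Theorem~1.3.4]{Mis26} showed that deconcatenating the indices of the values $\Li_{\ww{s}}(\mathbf{1})$ makes $\ov{\Zcal}$ a Hopf algebra and $\Zcal$ a comodule over it, with antipode $\pi(\Li_{\ww{s}}(\mathbf{1}))\mapsto\pi(\Li^\ant_{\ww{s}}(\mathbf{1}))$. He conjectured that, for $R\supseteq\FF_p(L_1)$, the same formulas hold for the values $\zeta_A(\ww{s})$ \cite[Conjecture~1.3.7]{Mis26}. Tsui \cite[Theorems~1.3 and~1.4]{Tsu26} proved the conjecture and also computed the coaction on the $\ast$-inverse values.

\subsection{Main Results}
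We give a new proof of Tsui's two theorems. It works under \eqref{eq:R}, which is slightly weaker than his hypothesis $R\supseteq\FF_p(L_1)$.

\begin{thm}[Proved in \S\ref{sec:coaction}]\label{thm:coaction}
For $\bullet\in\{\zeta,\Li\}$, all values $\sL^\bullet(\ww{s})$ and $\sL^{\bullet,\ant}(\ww{s})$ lie in $\Zcal$. There is a unique $R$-algebra homomorphism $\coact:\Zcal\to\Zcal\otimes\ov{\Zcal}$ such that, for both choices of $\bullet$ and every index $\ww{s}$ of depth $r$,
\begin{align}
\coact\bigl(\sL^\bullet(\ww{s})\bigr)
&=\sum_{i=0}^r\sL^\bullet(\ww{s}[:i])\otimes\pi\bigl(\sL^\bullet(\ww{s}[i+1:])\bigr),\label{eq:main}\\
\coact\bigl(\sL^{\bullet,\ant}(\ww{s})\bigr)
&=\sum_{i=0}^r\sL^{\bullet,\ant}(\ww{s}[i+1:])\otimes\pi\bigl(\sL^{\bullet,\ant}(\ww{s}[:i])\bigr).\label{eq:main-inv}
\end{align}
\end{thm}

\begin{thm}[Proved in \S\ref{sec:antipode}]\label{thm:antipode}
The map $\coact$ induces a coproduct $\Delta_\infty$ for which $\ov{\Zcal}$ is a connected graded Hopf algebra, and $\coact$ makes $\Zcal$ a right $\ov{\Zcal}$-comodule. For $\bullet\in\{\zeta,\Li\}$ and $\ww{s}\in\Ical$, the antipode $S_\infty$ satisfies
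\[
S_\infty\bigl(\pi(\sL^\bullet(\ww{s}))\bigr)=\pi\bigl(\sL^{\bullet,\ant}(\ww{s})\bigr).
\]
\end{thm}

The case $\bullet=\Li$ of \eqref{eq:main} is the defining formula of Mishiba's coaction, so the two theorems contain his conjecture.

Tsui builds a coaction from the zeta values and then identifies it with Mishiba's. To do so he proves, with the help of the Euler--Carlitz formula, that deconcatenation is compatible with the $q$-shuffle product modulo $\zeta_A(q-1)$. He then deconcatenates a spanning family of linear relations among the $\zeta_A(\ww{s})$.

We replace both steps by one fact about power sums (Lemma~\ref{lem:power-sums}): $S_d(s)$ is a fixed polynomial in $1/L_d$ and $\sum_{e<d}S_e(q-1)$. It follows that $\zeta_A(\ww{s})$ is the $\Li$-value of an element obtained from the empty index by linear combinations of two operations, prefixing an entry and taking the stuffle product with $(q-1)$. The first operation has an evident effect on deconcatenation, and the second commutes with it modulo $\zeta_A(q-1)$. The same observation yields the existence of the coaction, so Mishiba's theorem is not assumed. We quote only the basic properties of the stuffle product, a classical formula of Carlitz, and the linear independence of Thakur's basis, on which \cite{Mis26,Tsu26} also depend.

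Several ingredients come from earlier work. Lemma~\ref{lem:power-sums} is a variant of the Anderson--Thakur interpolation of power sums \cite{AT90}, in different variables. The relations in \S\ref{sec:relations}, and the ordering used with them, are due to Im, Kim and Ngo Dac \cite[\S4]{IKN26}; see also \cite{HHLL26,Lai26}. Lai \cite[\S\S2.3 and~3]{Lai26} computed the deconcatenation of these relations in order to construct derivations of $\Zcal$. His formula also gives a quick route to the case $\bullet=\Li$, and the second assertion of our Lemma~\ref{lem:cocycles} is a form of it modulo $\zeta_A(q-1)$. Other passages between polylogarithm values and zeta values appear in \cite[Theorem~3.1]{IKN26} and \cite{Hu26}. Our contribution is to choose such a passage so that it visibly respects the coaction.

Section~\ref{sec:prelim} treats power sums and the relations among the $\Li_{\ww{s}}(\mathbf{1})$. Section~\ref{sec:cocycles} contains the one lemma on deconcatenation that we need, and Section~\ref{sec:proofs} proves the theorems.

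\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic Setup}
Let $\Hfk$ be the free $R$-module with basis $[\ww{s}]$, $\ww{s}\in\Ical$, graded by weight, and write $1=[\varnothing]$. Commas inside brackets denote concatenation, extended multilinearly. The \emph{stuffle product} on $\Hfk$ has unit $1$ and satisfies
\[
[s,P]\ast[n,Q]=[s,P\ast[n,Q]]+[n,[s,P]\ast Q]+[s+n,P\ast Q]
\]
for $s,n\in\NN$ and $P,Q\in\Hfk$. Together with the deconcatenation coproduct
\[
\Delta([\ww{s}])=\sum_{i=0}^{\dep(\ww{s})}[\ww{s}[:i]]\otimes[\ww{s}[i+1:]],
\]
it makes $\Hfk$ a commutative graded bialgebra \cite[Theorems~2.1 and~3.1]{Hof00}. The identities involved have integer coefficients, so they hold over $R$.

For $d\geq0$, put
\[
x_d=1/L_d,\qquad y_d=\sum_{0\leq e<d}x_e^{q-1},
\]
and define $R$-linear maps $\sL_{<d},\sL:\Hfk\to\CC_\infty$ by $\sL_{<d}(1)=1$ and
\[
\sL_{<d}([s_1,\ldots,s_r])=\sum_{d>d_1>\cdots>d_r\geq0}x_{d_1}^{s_1}\cdots x_{d_r}^{s_r},\qquad
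\sL=\lim_{d\to\infty}\sL_{<d}.
\]
Thus $\sL([\ww{s}])=\Li_{\ww{s}}(\mathbf{1})$. These maps are algebra homomorphisms, because comparing the largest summation variables in a product of two such sums gives the recursion for $\ast$.

\begin{df}
For $f=\sum_{a\geq1,\,b\geq0}f_{a,b}X^aY^b\in XR[X,Y]$, define an $R$-linear operator on $\Hfk$ by
\[
T_f(P)=\sum_{a,b}f_{a,b}\,\bigl[a,\,[q-1]^{\ast b}\ast P\bigr].
\]
Define another $R$-linear operator $C$ by $C(1)=[q]$ and $C([n,P])=[q,n,P]+[q+n,P]$.
\end{df}

In particular $T_{X^s}(P)=[s,P]$. Since $\sL_{<e}$ is multiplicative and $\sL_{<e}([q-1])=y_e$, we have
\begin{equation}\label{eq:sums}
\sL_{<d}(T_fP)=\sum_{0\leq e<d}f(x_e,y_e)\,\sL_{<e}(P),\qquad
\sL_{<d}(CP)=\sum_{0\leq e<d}x_e^q\,\sL_{<e+1}(P).
\end{equation}

\subsection{Power Sums}
We begin with the identity behind Thakur's relation $\zeta_A(q)=L_1\zeta_A(1,q-1)$ \cite{Tha09}. For $d\geq0$,
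\begin{equation}\label{eq:thakur}
L_1y_{d+1}=\lambda_{d+1}x_d^{q-1},\qquad\text{or equivalently}\qquad L_1x_{d+1}y_{d+1}=x_d^q.
\end{equation}
This is clear for $d=0$. If it holds for $d-1$, then $L_1y_d=\lambda_d^qx_d^{q-1}$, and adding $L_1x_d^{q-1}$ proves it for $d$ because $\lambda_d^q+L_1=\lambda_{d+1}$.

Let $D_0=1$ and $D_i=-\lambda_iD_{i-1}^q$. By a theorem of Carlitz (\cite{Car35}; see \cite[\S3.1]{Gos96} or \cite[\S2.5]{Tha04}), the polynomial
\[
E_d(z)=\sum_{i=0}^d\frac{z^{q^i}}{D_iL_{d-i}^{q^i}}
\]
takes the value $1$ at each of the $q^d$ monic elements $a\in A$ of degree $d$. Hence $1-E_d(z)=\prod_a(1-z/a)$, and logarithmic differentiation gives the familiar generating function
\begin{equation}\label{eq:carlitz}
\sum_{s\geq1}S_d(s)z^{s-1}=\frac{x_d}{1-E_d(z)}.
\end{equation}

\begin{lem}\label{lem:power-sums}
Give $X$ weight $1$ and $Y$ weight $q-1$. For each $s\in\NN$ there is a polynomial $f_s\in XR[X,Y]$, homogeneous of weight $s$, such that
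\[
S_d(s)=f_s(x_d,y_d)\qquad\text{for all }d\geq0.
\]
For $s\leq q$ one can take $f_s=X^s$.
\end{lem}

\begin{proof}
Using \eqref{eq:R}, define $g_i\in R[X,Y]$, homogeneous of weight $q^i-1$, by
\[
g_0=1,\qquad g_i=\Bigl(X^{q-1}-\frac{L_1}{\lambda_i}\bigl(Y+X^{q-1}\bigr)\Bigr)g_{i-1}^q.
\]
Fix $d$, and let $c_i$ be the coefficient of $z^{q^i}$ in $E_d(z)$. Then $c_0=x_d$. For $1\leq i\leq d$, the equality $\lambda_{d-i+1}^{q^i}=\lambda_{d+1}-\lambda_i$ gives
\[
c_i=\Bigl(1-\frac{\lambda_{d+1}}{\lambda_i}\Bigr)c_{i-1}^q,
\]
and for $i>d$ both sides of this recursion vanish. By \eqref{eq:thakur} we have $\lambda_{d+1}x_d^{q-1}=L_1(y_d+x_d^{q-1})$, so induction on $i$ shows that $c_i=x_d\,g_i(x_d,y_d)$ for all $i\geq0$. By \eqref{eq:carlitz}, the polynomials defined by
\[
\sum_{s\geq1}f_sz^{s-1}=\frac{X}{1-X\sum_{i\geq0}g_iz^{q^i}}
\]
have the required properties. The last assertion follows on reducing this series modulo $z^q$.
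\end{proof}

For $\ww{s}=(s_1,\ldots,s_r)\in\Ical$, put
\[
W(\ww{s})=T_{f_{s_1}}\cdots T_{f_{s_r}}(1)\in\Hfk,
\]
a homogeneous element of weight $\wt(\ww{s})$. Applying \eqref{eq:sums} $r$ times, we find that $\sL_{<d}(W(\ww{s}))$ is the sum of $S_{d_1}(s_1)\cdots S_{d_r}(s_r)$ over $d>d_1>\cdots>d_r\geq0$. Therefore
\begin{equation}\label{eq:W}
\sL(W(\ww{s}))=\zeta_A(\ww{s}).
\end{equation}

\subsection{Linear Relations}\label{sec:relations}
Let $\Ical^{\mathrm{T}}$ consist of $\varnothing$ and the indices whose entries are at most $q$ and whose last entry is less than $q$. By Lemma~\ref{lem:power-sums}, $\sL([\ww{s}])=\zeta_A(\ww{s})$ for $\ww{s}\in\Ical^{\mathrm{T}}$. The following is our only input from transcendence theory.

\begin{thm}[{\cite[Theorem~1.5]{CCM23} or \cite[Theorem~B]{IKLNP24}, with \cite[Theorem~2.2.1]{Cha14}}]\label{thm:independence}
The values $\zeta_A(\ww{s})$, $\ww{s}\in\Ical^{\mathrm{T}}$, are linearly independent over $\ov{K}$.
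\end{thm}

We write the \emph{carry relations} of Im, Kim and Ngo Dac as operators $\rho_{\ww{s}}$ on $\Hfk$. For $s\in\NN$ and $\ww{s}\neq\varnothing$, let
\begin{equation}\label{eq:rho}
\rho_\varnothing=C-L_1T_{XY},\qquad
\rho_{(s)}=T_{X^s}\rho_\varnothing-L_1T_{X^{s+1}Y},\qquad
\rho_{(s,\ww{s})}=T_{X^s}\rho_{\ww{s}}.
\end{equation}
The next result is known (see \cite[\S4]{IKN26} and \cite[\S2.2]{Lai26} for $R=K$). We include its proof.

\begin{prop}\label{prop:kernel}
We have $\ker\sL=\sum_{\ww{s}\in\Ical}\rho_{\ww{s}}(\Hfk)$ and $\sL(\Hfk)=\Zcal$.
\end{prop}

\begin{proof}
Put $N=\sum_{\ww{s}}\rho_{\ww{s}}(\Hfk)$. By \eqref{eq:sums}, \eqref{eq:thakur} and $y_0=0$, the sum for $\sL_{<d}(\rho_\varnothing P)$ telescopes:
\[
\sL_{<d}(\rho_\varnothing P)=L_1x_dy_d\,\sL_{<d}(P).
\]
As $x_d\to0$, this gives $\sL\rho_\varnothing=0$. Inserted into \eqref{eq:sums}, it gives $\sL_{<d}\,\rho_{(s)}=0$ for all $d$, and then $\sL_{<d}\,\rho_{\ww{s}}=0$ for all $d$ and all $\ww{s}\neq\varnothing$. Hence $N\subseteq\ker\sL$.

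Order the finitely many indices of a given weight first by depth and then lexicographically. An index $\ww{t}\notin\Ical^{\mathrm{T}}$ has the form $(\ww{s},q+n_1,n_2,\ldots,n_\ell)$ with $\ww{n}=(n_1,\ldots,n_\ell)\neq\varnothing$, or the form $(\ww{s},q)$, in which case we put $\ww{n}=\varnothing$ and $\ell=0$. Write $\ww{s}=(s_1,\ldots,s_r)$ and $Q=[q-1]\ast[\ww{n}]$. Then
\[
\rho_{\ww{s}}([\ww{n}])=[\ww{s},C([\ww{n}])]-L_1[\ww{s},1,Q]-L_1[s_1,\ldots,s_{r-1},s_r+1,Q],
\]
where the last term is absent if $r=0$. We have $\dep(\ww{t})=r+\max(\ell,1)$, and every index in $Q$ has depth at least $\max(\ell,1)$. The first term is $[\ww{t}]$ plus, if $\ell\geq1$, an index of greater depth. The indices in the second term have greater depth than $\ww{t}$. Those in the third have depth at least $\dep(\ww{t})$ and are lexicographically greater than $\ww{t}$. So $[\ww{t}]$ is congruent modulo $N$ to a combination of greater indices of the same weight. By descending induction,
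\[
\Hfk=N+\Hfk^{\mathrm{T}},\qquad\text{where }\Hfk^{\mathrm{T}}=\bigoplus_{\ww{s}\in\Ical^{\mathrm{T}}}R\,[\ww{s}].
\]
Theorem~\ref{thm:independence} shows that $\sL$ is injective on $\Hfk^{\mathrm{T}}$, so $\ker\sL=N$. Finally, the algebra $\sL(\Hfk)=\sL(\Hfk^{\mathrm{T}})$ lies in $\Zcal$, and it contains the generators of $\Zcal$ by \eqref{eq:W}.
\end{proof}

\section{Cocycles and Deconcatenation}\label{sec:cocycles}

As in \cite[\S3.2]{Tsu26}, we deconcatenate and evaluate the right-hand factor in $\ov{\Zcal}$:
\[
\Rcal=(\id\otimes\pi\sL)\Delta:\Hfk\longrightarrow\Hfk\otimes\ov{\Zcal}.
\]
This is a composite of algebra homomorphisms.

\begin{df}
An $R$-linear operator $T$ on $\Hfk$ is \emph{colinear} if $\Rcal T=(T\otimes\id)\Rcal$. It is a \emph{cocycle} if
\begin{equation}\label{eq:cocycle}
\Rcal(TP)=1\otimes\pi\sL(TP)+(T\otimes\id)\Rcal(P)\qquad\text{for all }P\in\Hfk.
\end{equation}
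\end{df}

Condition \eqref{eq:cocycle} is modeled on the Hochschild $1$-cocycles of Connes and Kreimer \cite{CK98}. Instances of it, including $T=T_{X^s}$ and $T=T_{XY}$, occur in \cite[\S3]{Tsu26}. Three facts are immediate from the definition:
\begin{enumerate}
\item[(a)] the cocycles form an $R$-module;
\item[(b)] if $T$ is a cocycle and $U$ is colinear, then $TU$ is a cocycle;
\item[(c)] a cocycle $T$ with $\sL T=0$ is colinear.
\end{enumerate}

\begin{lem}\label{lem:cocycles}
The operators $C$ and $T_f$, for $f\in XR[X,Y]$, are cocycles. The operators $\rho_{\ww{s}}$, for $\ww{s}\in\Ical$, are colinear.
\end{lem}

\begin{proof}
Let $T=T_{X^a}$ or $T=C$. Separating the cuts with empty left part from the others gives
\[
\Delta(TP)=1\otimes TP+(T\otimes\id)\Delta(P),
\]
so $T$ is a cocycle. Since $\sL([q-1])=\zeta_A(q-1)$, we have $\Rcal([q-1])=[q-1]\otimes1$. As $\Rcal$ is multiplicative, the operator $P\mapsto[q-1]^{\ast b}\ast P$ is colinear for each $b\geq0$. By (a) and (b), every $T_f$ is a cocycle.

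For the second assertion we use induction on $\dep(\ww{s})$. In each of the three cases of \eqref{eq:rho}, the operator $\rho_{\ww{s}}$ is a cocycle by (a), (b) and the induction hypothesis. It satisfies $\sL\rho_{\ww{s}}=0$ by Proposition~\ref{prop:kernel}, so it is colinear by (c).
\end{proof}

\section{The \texorpdfstring{$\infty$}{Infinity}-adic Coaction and the \texorpdfstring{$\ast$}{Star}-Inverse}\label{sec:proofs}

\subsection{The Coaction}\label{sec:coaction}

\begin{proof}[Proof of Theorem~\ref{thm:coaction}]
\emph{The values $\Li_{\ww{s}}(\mathbf{1})$.} By Lemma~\ref{lem:cocycles},
\[
(\sL\otimes\id)\Rcal\rho_{\ww{s}}=(\sL\rho_{\ww{s}}\otimes\id)\Rcal=0\qquad(\ww{s}\in\Ical).
\]
By Proposition~\ref{prop:kernel}, there is therefore a unique $R$-algebra homomorphism $\coact:\Zcal\to\Zcal\otimes\ov{\Zcal}$ with $\coact\sL=(\sL\otimes\id)\Rcal$. This equality is \eqref{eq:main} for $\bullet=\Li$.

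\emph{The values $\zeta_A(\ww{s})$.} For $\ww{s}\neq\varnothing$ we have $W(\ww{s})=T_{f_{s_1}}W(\ww{s}[2:])$. Since $T_{f_{s_1}}$ is a cocycle, \eqref{eq:W} gives
\[
\Rcal(W(\ww{s}))=1\otimes\pi(\zeta_A(\ww{s}))+(T_{f_{s_1}}\otimes\id)\Rcal(W(\ww{s}[2:])).
\]
Starting from $\Rcal(1)=1\otimes1$, induction on the depth $r$ yields
\[
\Rcal(W(\ww{s}))=\sum_{i=0}^rW(\ww{s}[:i])\otimes\pi\bigl(\zeta_A(\ww{s}[i+1:])\bigr).
\]
Applying $\sL\otimes\id$ and using \eqref{eq:W} again, we obtain \eqref{eq:main} for $\bullet=\zeta$.

\emph{The $\ast$-inverse values.} Fix $\bullet$. In non-commuting variables $t_1,t_2,\ldots$, form the series
\[
G=\sum_{\ww{s}\in\Ical}\sL^\bullet(\ww{s})\,t_{s_1}\cdots t_{s_r},\qquad
H=\sum_{\ww{s}\in\Ical}\sL^{\bullet,\ant}(\ww{s})\,t_{s_1}\cdots t_{s_r},\qquad
u_d=\sum_{s\geq1}\sS_d^\bullet(s)\,t_s.
\]
Coefficientwise, we have
\[
G=\lim_{d\to\infty}(1+u_d)\cdots(1+u_0),\qquad
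H=\lim_{d\to\infty}(1+u_0)^{-1}\cdots(1+u_d)^{-1}.
\]
Hence $H=G^{-1}$, a known identity (see \cite[\S2.2]{Mis26}). Since $G$ has constant term $1$ and coefficients in $\Zcal$, so does $H$.

Let ring homomorphisms act on series through their coefficients. They then preserve products and inverses. Formula \eqref{eq:main} reads $\coact(G)=(G\otimes1)(1\otimes\pi G)$. Inverting both sides gives $\coact(H)=(1\otimes\pi H)(H\otimes1)$, which is \eqref{eq:main-inv}.
\end{proof}

\begin{rmk}
The elements $L_1/\lambda_i$ of \eqref{eq:R} were needed only for Lemma~\ref{lem:power-sums}. They all lie in the localization of $\FF_p[L_1]$ at the prime ideal $(L_1)$, so this ring is an admissible choice of $R$. Some denominators are unavoidable: Tsui \cite[Remark~4.3]{Tsu26} showed that \eqref{eq:main} fails for $\zeta_A(5)$ when $q=2$ and $R=\FF_2[L_1]$. The factor $1+L_1$ responsible for his example appears here, for $q=2$, in
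\[
f_5=X^5+X^4Y+X^3Y^2+\frac{X^2Y^2(L_1X+Y)}{1+L_1}.
\]
\end{rmk}

\subsection{The Coproduct and the Antipode}\label{sec:antipode}

\begin{proof}[Proof of Theorem~\ref{thm:antipode}]
By Proposition~\ref{prop:kernel}, $\ker\sL$ is spanned by homogeneous elements of positive weight. Thus $\Zcal$ and $\ov{\Zcal}$ are graded, with $R$ in weight zero, and $\sL^\bullet(\ww{s})$ is homogeneous of weight $\wt(\ww{s})$. Let $\varepsilon:\ov{\Zcal}\to R$ be the projection to weight zero.

Since $\coact(\zeta_A(q-1))=\zeta_A(q-1)\otimes1$, the map $(\pi\otimes\id)\coact$ factors through an algebra homomorphism $\Delta_\infty:\ov{\Zcal}\to\ov{\Zcal}\otimes\ov{\Zcal}$. Both $\coact$ and $\Delta_\infty$ are induced by $\Delta$ through the surjections $\sL$ and $\pi\sL$, so they inherit its coassociativity and counit identities. Hence $\ov{\Zcal}$ is a connected graded bialgebra and $\Zcal$ is a right comodule over it. Such a bialgebra has an antipode $S_\infty$, namely the sum of all convolution powers of $\varepsilon-\id$, which is finite in each weight.

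Take $G$ and $H$ as in \S\ref{sec:coaction}. We have $\Delta_\infty(\pi G)=(\pi G\otimes1)(1\otimes\pi G)$ and $\varepsilon(\pi G)=1$. The antipode axiom therefore gives $S_\infty(\pi G)\cdot\pi G=1$. Thus $S_\infty(\pi G)=\pi H$, and comparing coefficients completes the proof.
\end{proof}

\end{document}
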